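\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newtheorem*{Thm-nonumber}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{subsection}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\TT{\mathbb{T}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\MM{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\XX{\mathcal{X}}
\def\Mbar{\overline{M}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the Chern class formula for $[\C^N/\mu_r]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer and Cadman expressed the equivariant Euler class of the genus zero
obstruction bundle of $[\C^N/\mu_r]$ as a product over the boundary divisors
of $\Mbar_{0,n}$. We derive their formula, in full generality, by applying
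the restriction sequence of a divisor repeatedly on the universal curve.
The proof needs no auxiliary moduli spaces, no blow-ups and no
Grothendieck--Riemann--Roch theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the main theorem of Bayer and Cadman
\cite[Theorem 5.1.1]{BC}, a closed formula for the class whose integrals are
the genus zero Gromov--Witten invariants of $[\C^N/\mu_r]$. They reach the
formula by changing the moduli space, one wall at a time. We keep the moduli
space and its universal curve fixed, and change only a line bundle, one
boundary divisor at a time.

\subsection{The obstruction bundle of $[\C^N/\mu_r]$}

Fix $n\ge 3$ and elements $e_1,\dots,e_n\in\mu_r$ with product $1$. Let
\[
\MM=\Mbar_{0,n}(e_1,\dots,e_n;B\mu_r)
\]
be the stack of balanced twisted stable maps of genus zero to $B\mu_r$ with
monodromy $e_i$ at the $i$-th marking \cite{AV}. (For any other value of the
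product, this stack is empty.) It carries a universal curve
$\pi\colon\CC\to\MM$ and a universal map $f\colon\CC\to B\mu_r$.

Let $\mu_r$ act on $\C^N$ with weights $w_1,\dots,w_N$. The obstruction bundle
is $R^1\pi_*f^*\C^N$. The torus $\TT=(\C^*)^N$ scales its $N$ summands, with
equivariant parameters $t_1,\dots,t_N$.

\subsection{Method and result}\label{sect:result}

Put $I=\{1,\dots,n-1\}$. Define $\delta^{(a)}_i\in[0,1)$ by
$\exp(2\pi\sqrt{-1}\,\delta_i^{(a)})=e_i^{w_a}$, and let
$\delta^{(a)}_T=\sum_{i\in T}\delta^{(a)}_i$ for $T\subseteq I$. For
$T\subsetneq I$ with $|T|\ge2$, let $D^T\subset\Mbar_{0,n}$ be the boundary
divisor on which a node separates $T$ from the other markings, and set
\[
\psi_T=-\psi_n+\sum_{T\subsetneq S\subsetneq I}D^S .
\]
Finally, for $\delta\ge0$ let
\[
P(\delta)=\{\delta-m \mid m\in\Z,\ 0<m<\delta\}.
\]

\begin{Thm-nonumber}[Bayer--Cadman]
The obstruction bundle has equivariant Euler class
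\begin{equation}\label{eq:main}
e_\TT(R^1\pi_*f^*\C^N)=\prod_{a=1}^N\Biggl(\,
\prod_{p\in P(\delta^{(a)}_I)}(t_a-p\psi_n)
\prod_{\substack{T\subsetneq I\\ |T|\ge2}}\
\prod_{p\in P(\delta^{(a)}_T)}
\Bigl(1+\frac{pD^T}{t_a+p\psi_T}\Bigr)\Biggr).
\end{equation}
\end{Thm-nonumber}

It is enough to treat one summand $L$ of $f^*\C^N$. Up to a pull-back from
$\MM$, it is the line bundle of the divisor
\[
-\delta_I\sigma_n+\sum_{\emptyset\ne T\subsetneq I}\delta_TE_T ,
\]
where $\sigma_n$ is the last marking and $E_T\subset\CC$ is swept out by the
tails that carry exactly the markings in $T$ (proposition \ref{prop:L}). The
term $-\delta_I\sigma_n$ produces the factors $t_a-p\psi_n$.

We add the remaining terms \emph{in order of decreasing $|T|$}. With this
order, when the turn of $T$ comes, the line bundle built so far is a pull-back
from $\MM$ in a neighborhood of $E_T$. By the projection formula, we then only
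need the direct image of $\OO(\delta_TE_T)$ for a single $T$. This is a
telescoping sum (lemma \ref{lem:tail}), and it produces the factors indexed
by $T$.

\subsection{Relation to other work}

The proof in \cite{BC} first constructs $\MM$ from $\Mbar_{0,n}$ by root
constructions. It then builds analogous stacks over Hassett's spaces of
weighted curves \cite{Has}, computes the class over $\P^{n-3}$, and carries it
across each wall. The twisted curves on the two sides of a wall are in general
not related by a morphism. They are compared through auxiliary root stacks,
using the compatibility of roots with blow-ups, derived base change, and higher
direct images under a blow-up. None of these steps is needed here.

Several ideas do come from \cite{BC}. Writing the universal line bundle as a
fractional boundary divisor is the idea of their section 2.4. The step for $T$
below is the counterpart of their wall for $T$, and the same telescoping leads
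from their Theorem 4.3.1 to their Theorem 4.3.2. Relation \eqref{eq:rel2}
occurs in their appendix. We prove what we need of these and quote no result
of \cite{BC}. Our contribution is the observation that the walls can be
replaced by a chain of line bundles on one curve.

Twisting by components of reducible fibers is a classical device, familiar
from limit linear series \cite{EH}. The filtration in lemma \ref{lem:marking}
is also standard; it is used for instance in \cite{Lee}. Chiodo \cite{Chi} and
Tseng \cite{Tse} compute the Chern character of $R\pi_*L$ in all genera by
Grothendieck--Riemann--Roch, in terms of Bernoulli polynomials. Cavalieri,
Owens and Somerstep \cite{COS} find the degree of $R^1\pi_*L$ for $n=4$ by
localization. We do not use these computations. Our inputs are the general
facts on twisted curves stated in sections \ref{sect:guide} and
\ref{sect:boundary}, and three standard facts on divisors of $\Mbar_{0,n}$
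stated in the appendix.

\subsection{Notations and conventions}

We work over $\C$. Chern classes lie in the rational Chow ring of $\MM$, and
pull-backs from $\Mbar_{0,n}$ to $\MM$ are left implicit. Fractions are
expanded in powers of $t_a^{-1}$; the expansions are finite. The letter $m$
always denotes an integer, and $S$, $T$ denote non-empty subsets of $I$. We
write $r_i$ for the order of $e_i$ and $r_T$ for the order of
$\prod_{i\in T}e_i$, so that $r_I=r_n$.

For $T\subseteq I$ with $|T|\ge2$, let $\LL_T$ be the pull-back of the
cotangent line at the marking $n$ under the forgetful map
$\Mbar_{0,n}\to\Mbar_{0,T\cup\{n\}}$. In particular $c_1(\LL_I)=\psi_n$.

\section{The universal curve and its line bundle}

\subsection{User's guide to twisted curves}\label{sect:guide}

A family $\XX\to B$ of balanced twisted curves differs from its family of
coarse curves $X\to B$ only at markings and nodes. There it has the \'etale
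local forms
\[
\bigl[\Spec\OO_B[z]\,/\,\mu_s\bigr]
\qquad\text{and}\qquad
\bigl[\Spec\bigl(\OO_B[x,y]/(xy-u)\bigr)\,/\,\mu_s\bigr],
\]
where $u\in\OO_B$, and $\zeta\in\mu_s$ acts by $z\mapsto\zeta z$ and
$(x,y)\mapsto(\zeta x,\zeta^{-1}y)$; see \cite[section 2.1]{ACV}. We call
$\mu_s$ the stabilizer and $s$ the order of the marking or node.

For a marking $\Sigma=\{z=0\}$ we put $\sigma=s\Sigma$. This is the pull-back
of the marking of $X$, which we also call $\sigma$. Thus $\OO_\XX(q\sigma)$ is
a line bundle for every $q\in\frac1s\Z$. A line bundle has \emph{age}
$\alpha\in[0,1)$ at $\Sigma$ if the element of the stabilizer that acts on the
tangent line by $\exp(2\pi\sqrt{-1}/s)$ acts on its fiber by
$\exp(2\pi\sqrt{-1}\,\alpha)$. The age of $\OO_\XX(q\sigma)$ is
$q-\lfloor q\rfloor$.

Push-forward along $c\colon\XX\to X$ takes $\mu_s$-invariants in these charts.
This has three consequences.
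\begin{enumerate}
\item[(a)] The functor $c_*$ is exact, and
$c_*\OO_\XX(q\sigma)=\OO_X(\lfloor q\rfloor\sigma)$.
\item[(b)] If all stabilizers act trivially on the fibers of a line bundle,
then it is pulled back from $X$. (Average a local generator.)
\item[(c)] On a smooth proper twisted curve, the degree of a line bundle is
congruent modulo $\Z$ to the sum of its ages. (Twist the ages away and apply
(b).)
\end{enumerate}

\subsection{Boundary divisors}\label{sect:boundary}

The stack $\MM$ is a smooth proper Deligne--Mumford stack with projective
coarse space, and deforming a map to $B\mu_r$ is the same as deforming its
pointed twisted curve \cite[sections 2 and 3]{ACV}. The versal deformation of
a twisted curve is obtained from that of its coarse curve by adjoining, for
each node of order $s$, the $s$-th root $u$ of the smoothing parameter
\cite[section 1]{Ols}.

The marking $\Sigma_i\subset\CC$ has order $r_i$. A node separating $T$ from
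the other markings has order $r_T$, because $f$ is representable and the
monodromies on either side of the node multiply to $1$. The equation $u=0$ for
this node defines a smooth divisor $\DD_T\subset\MM$, and the local form
$xy=u$ shows that
\[
D^T=r_T\DD_T,\qquad \pi^*\DD_T=\EE_T+\EE'_T .
\]
Here $\EE_T$ and $\EE'_T$ are the Cartier divisors formed by the two sides of
the node, and $\EE_T$ is the side carrying $T$. It is a family of genus zero
twisted curves over $\DD_T$, on which $\EE'_T$ cuts out a marking of order
$r_T$. The coarse cotangent line at this marking is $\LL_T|_{\DD_T}$. Indeed,
forgetting the markings in $I\setminus T$ contracts the other side and moves
the marking $n$ to the node.

For singletons we put $\EE_{\{i\}}=\Sigma_i$. As with markings, we write
$E_T=r_T\EE_T$ and $E'_T=r_T\EE'_T$. Thus $E_{\{i\}}=\sigma_i$, and for
$T\subsetneq I$ with $|T|\ge2$ we have an equality of Cartier divisors
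\begin{equation}\label{eq:sides}
qE_T=\pi^*(qD^T)-qE'_T\qquad\text{for all } q\in\tfrac1{r_T}\Z .
\end{equation}

View a fiber of $\pi$ as a tree rooted at the marking $n$. Denote each node or
marking by $x_T$, where $T$ is the set of markings in $I$ that lie at or
beyond it; the root is $x_I$. The fiber meets $\EE_T$ in the points at or
beyond $x_T$, and the labels strictly decrease along any path leaving the
root. Hence, for $S,T\subsetneq I$,
\begin{equation}\label{eq:disjoint}
\EE_T\ \text{ is disjoint from }\
\begin{cases}
\Sigma_n,\\
\EE_S &\text{if neither of $S,T$ contains the other,}\\
\EE'_S &\text{if $S\supsetneq T$.}
\end{cases}
\end{equation}

\subsection{The universal line bundle}

Let $L$ be the $a$-th summand of $f^*\C^N$. We drop the index $a$ until section
\ref{sect:formula}. The line bundle $L$ has age $\delta_i$ at $\Sigma_i$, and
$L^r$ is trivial. Since $\exp(2\pi\sqrt{-1}\,\delta_T)$ is a power of
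$\prod_{i\in T}e_i$, we have $\delta_T\in\frac1{r_T}\Z$. Therefore
\[
\Delta=-\delta_I\sigma_n+\sum_{T\subsetneq I}\delta_TE_T
\]
is a Cartier divisor on $\CC$.

\begin{Prop}\label{prop:L}
There is a line bundle $A$ on $\MM$ with $L\cong\pi^*A\otimes\OO(\Delta)$ and
$c_1(A)=-\delta_I\psi_n$.
\end{Prop}

\begin{proof}
Let $Z$ be an irreducible component of a fiber. Let $x_T$ be its special point
nearest to the root and $x_{T_1},\dots,x_{T_k}$ the others, so that
$T=T_1\sqcup\dots\sqcup T_k$. Each $E_{T_j}$ has degree $1$ on $Z$. By
\eqref{eq:sides}, $E_T$ has degree $-1$; if $T=I$, the same holds for
$-\sigma_n$ instead. Every other term of $\Delta$ has degree $0$, because near
$Z$ it is either zero or, by \eqref{eq:sides}, a pull-back from $\MM$. So
$\Delta$ has degree $\sum_j\delta_{T_j}-\delta_T=0$ on $Z$. As $L$ is torsion,
$F=L(-\Delta)$ also has degree $0$ on $Z$.

We claim that the stabilizer of each $x_T$ acts trivially on $F$. Near
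$\Sigma_i$, for $i\in I$, the divisor $\Delta-\delta_i\sigma_i$ is a pull-back
from $\MM$ by \eqref{eq:sides} and \eqref{eq:disjoint}. This proves the claim
for $|T|=1$. If it holds at $x_{T_1},\dots,x_{T_k}$, then (c) applied to $F|_Z$
gives it at $x_T$. The claim follows by induction on $|T|$.

By (b), $F$ descends to the family of coarse curves. These are trees of
projective lines and $F$ has degree $0$ on every component, so it is trivial on
every fiber. By cohomology and base change, $F\cong\pi^*A$ for a line bundle
$A$.

Now restrict to $\Sigma_n$. It misses every $E_T$, and $\sigma_n$ restricts to
$-\psi_n$. Hence $c_1(A)+\delta_I\psi_n$ pulls back to
$c_1(L|_{\Sigma_n})=0$. Pull-back along the gerbe $\Sigma_n\to\MM$ is injective
on rational Chow groups, so $c_1(A)=-\delta_I\psi_n$.
\end{proof}

\section{Twisting by boundary divisors}

In this section we compute $R^1\pi_*L$ in the Grothendieck group $K(\MM)$ of
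coherent sheaves. On a smooth separated Deligne--Mumford stack over $\C$ with
projective coarse space, every coherent sheaf has a finite resolution by
vector bundles \cite[sections 4 and 5]{Kre}. So $K(\MM)$ is also the
Grothendieck ring of vector bundles, and its elements have Chern classes. We
write $\pi_!F=[\pi_*F]-[R^1\pi_*F]$. By (a) there are no further direct images,
so $\pi_!$ is additive in short exact sequences.

\subsection{Preparations}

We first treat a multiple of one marking, and then a multiple of one divisor
$E_T$.

\begin{Lem}\label{lem:marking}
Let $\rho\colon\XX\to B$ be a family of genus zero twisted curves with a
marking of order $s$, and let $\LL$ be the coarse cotangent line at this
marking. For positive $q\in\frac1s\Z$ we have $\rho_*\OO(-q\sigma)=0$, and
$R^1\rho_*\OO(-q\sigma)$ has a filtration with quotients $\LL^m$, $0<m<q$.
\end{Lem}

\begin{proof}
By (a) we may replace $\OO(-q\sigma)$ by $\OO_X(-\lceil q\rceil\sigma)$ on the
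coarse curve. In genus zero, all direct images of $\OO_X(-\sigma)$ vanish. Now
use the sequences
\[
0\to\OO_X(-(m+1)\sigma)\to\OO_X(-m\sigma)\to\sigma_*\LL^m\to0
\]
for $m=1,\dots,\lceil q\rceil-1$.
\end{proof}

\begin{Lem}\label{lem:tail}
For $T\subsetneq I$, let $Q_T=\OO(\delta_TE_T)/\OO$. If $|T|=1$, then
$\pi_!Q_T=0$. Otherwise
\[
\pi_!Q_T=-\sum_{0<m<\delta_T}[\LL_T^m]
\Bigl([\OO(\delta_TD^T)]-[\OO(mD^T)]\Bigr).
\]
\end{Lem}

\begin{proof}
If $T=\{i\}$, then $c_*Q_T=0$ by (a), since $\lfloor\delta_i\rfloor=0$.

Otherwise put $\epsilon=1/r_T$. The subsheaves $\OO(qE_T)/\OO$, for
$q=\epsilon,2\epsilon,\dots,\delta_T$, filter $Q_T$. By \eqref{eq:sides}, the
successive quotients are
\[
\OO(qE_T)|_{\EE_T}\cong\pi^*\OO(qD^T)\otimes\OO(-qE'_T)|_{\EE_T}.
\]
Apply lemma \ref{lem:marking} to $\EE_T\to\DD_T$ and the marking cut out by
$\EE'_T$. It shows that $\pi_!$ of this quotient is
\[
-\sum_{0<m<q}\bigl[\LL_T^m(qD^T)|_{\DD_T}\bigr]
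=-\sum_{0<m<q}[\LL_T^m]\Bigl([\OO(qD^T)]-[\OO((q-\epsilon)D^T)]\Bigr).
\]
Now sum over $q$. For fixed $m$, the index $q$ runs from $m+\epsilon$ to
$\delta_T$, and the sum telescopes.
\end{proof}

\subsection{The obstruction bundle in the $K$-group}

For $T\subsetneq I$, define a line bundle on $\MM$ by
\[
A_T=A\otimes\OO\Bigl(\sum_{T\subsetneq S\subsetneq I}\delta_SD^S\Bigr).
\]

\begin{Thm}\label{thm:K}
We have $\pi_*L=A$ if $\delta_I=0$, and $\pi_*L=0$ otherwise. The sheaf
$R^1\pi_*L$ is a vector bundle, with class
\[
\sum_{0<m<\delta_I}[A\otimes\LL_I^m]
+\sum_{\substack{T\subsetneq I\\|T|\ge2}}\ \sum_{0<m<\delta_T}
[A_T\otimes\LL_T^m]\Bigl([\OO(\delta_TD^T)]-[\OO(mD^T)]\Bigr).
\]
\end{Thm}

\begin{proof}
If $\delta_I=0$, then $\Delta=0$ and $L=\pi^*A$. So $\pi_*L=A$ and
$R^1\pi_*L=0$, and the sums are empty.

Assume $\delta_I>0$. A section of $L$ on a fiber vanishes at any marking of
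non-zero age, and its $r$-th power is a constant function, so the section is
zero. Hence $\pi_*L=0$, and $R^1\pi_*L$ is a vector bundle of class $-\pi_!L$.

By proposition \ref{prop:L}, we obtain $L$ from
$M_0=\pi^*A\otimes\OO(-\delta_I\sigma_n)$ by adding the divisors
$\delta_TE_T$, $T\subsetneq I$, one at a time. We do so in order of decreasing
$|T|$, breaking ties arbitrarily. Let $M$ be the line bundle reached just
before the step for $T$. That step is the exact sequence
\[
0\to M\to M(\delta_TE_T)\to M\otimes Q_T\to0 .
\]
The sets $S$ used before $T$ are all those with $T\subsetneq S\subsetneq I$,
together with some that are incomparable with $T$. Near $\EE_T$, by
\eqref{eq:sides} and \eqref{eq:disjoint}, the divisor $\delta_SE_S$ equals
$\pi^*(\delta_SD^S)$ in the first case and is zero in the second, and
$\sigma_n$ is zero as well. Thus $M\cong\pi^*A_T$ in a neighborhood of $\EE_T$.
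As $Q_T$ is supported on $\EE_T$, we get
$M\otimes Q_T\cong\pi^*A_T\otimes Q_T$.

Summing over all steps and using the projection formula gives
\[
\pi_!L=[A]\cdot\pi_!\OO(-\delta_I\sigma_n)
+\sum_{T\subsetneq I}[A_T]\cdot\pi_!Q_T .
\]
Lemma \ref{lem:marking} evaluates the first term, and lemma \ref{lem:tail} the
others.
\end{proof}

\section{Chern class formula}\label{sect:formula}

\subsection{Main theorem}

It remains to take Euler classes in theorem \ref{thm:K}.

\begin{Thm}\label{thm:main}
Formula \eqref{eq:main} holds for all $r$, $N$, $w_1,\dots,w_N$ and
$e_1,\dots,e_n$. Moreover, $e_\TT(\pi_*f^*\C^N)$ is the product of those $t_a$
for which $\delta^{(a)}_I=0$.
\end{Thm}

\begin{proof}
Euler classes are multiplicative, so we consider one summand $L$, with
parameter $t$. If $\TT$ scales a vector bundle $V$ of rank $d$ with weight $t$,
then $e_\TT(V)=\sum_kt^{d-k}c_k(V)$. Once $t$ is inverted, this expression
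defines a homomorphism from $K(\MM)$ to the group of units, which sends a line
bundle to $t+c_1$. We apply it to theorem \ref{thm:K}. The assertion on $\pi_*$
follows because $c_1(A)=0$ when $\delta_I=0$.

For a term of the first sum, put $p=\delta_I-m$. Then
$c_1(A\otimes\LL_I^m)=-p\psi_n$, so the term contributes $t-p\psi_n$.

For a term of the second sum, put $p=\delta_T-m$ and
$\xi=c_1(A_T\otimes\LL_T^m)+mD^T$. The term contributes
\[
\frac{t+\xi+pD^T}{t+\xi}=1+\frac{pD^T}{t+\xi}.
\]
Lemma \ref{lem:relations} gives $\xi=c_1(A_T)-m\psi_T$ and
$D^Tc_1(A_T)=\delta_TD^T\psi_T$. Therefore $D^T\xi=D^T\cdot p\psi_T$, and so
$D^T\xi^k=D^T(p\psi_T)^k$ for all $k\ge0$. We may thus replace $\xi$ by
$p\psi_T$ in the last fraction, which yields \eqref{eq:main}.
\end{proof}

\subsection{Remarks on the formula}

In \cite{BC}, a product over $P(\delta)$ is written
$\prod_{p=\langle\delta\rangle}^{\delta-1}$, where
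$\langle\delta\rangle\in(0,1]$ is congruent to $\delta$ modulo $\Z$. The two
notations agree for $\delta>0$. For $\delta=0$, their convention gives the
inverse of the factor at $p=0$. Its only effect is a factor $t_a^{-1}$ for each
$a$ with $\delta_I^{(a)}=0$. By theorem \ref{thm:main}, the formula read in
that way is the Euler class of $[R^1\pi_*f^*\C^N]-[\pi_*f^*\C^N]$, as stated in
\cite[section 5.2]{BC}.

The class $\psi_T$ enters \eqref{eq:main} only through its restriction to
$D^T$. The normal bundle of $D^T$ is the product of the two tangent lines at
the node. So by \eqref{eq:rel1}, this restriction is the $\psi$-class of the
node on the side of the marking $n$, and any class with that restriction may
be used instead.

As a check on signs, take $N=1$ and $n=4$, with ages
$\delta_1\le\dots\le\delta_4$ of sum $2$. Then $P(\delta_I)=\{1-\delta_4\}$,
and among the pairs $T$ only $\{2,3\}$ can have $\delta_T>1$. The formula says
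that $c_1(R^1\pi_*L)$ is the pull-back of a class of degree
\[
-(1-\delta_4)+\max(0,\delta_2+\delta_3-1)=-\min(\delta_1,1-\delta_4)
\]
on $\Mbar_{0,4}$. This agrees with the degree of the dual bundle found in
\cite{COS}, given that $\MM\to\Mbar_{0,4}$ has degree $1/r$.

\appendix

\section{Divisors on $\Mbar_{0,n}$}

\subsection{Two relations}

Following \cite{BC}, put $D^I=-\psi_n$ and let $S$ range over all subsets of
$I$ with $|S|\ge2$, including $I$ itself. Then
\[
\psi_T=\sum_{S\supsetneq T}D^S,\qquad
c_1(A_T)=\sum_{S\supsetneq T}\delta_SD^S .
\]
We use three standard facts; see \cite{Kee} and \cite[section 3]{AC}.
\begin{enumerate}
\item[(i)] If $S$ and $T$ meet and neither contains the other, then $D^SD^T=0$.
\item[(ii)] For distinct $i,j\in I$, we have
$\psi_n=\sum_{i,j\in S\subsetneq I}D^S$. Equivalently, $\sum_{S\ni i,j}D^S=0$.
\item[(iii)] A boundary divisor $D^R$ of $\Mbar_{0,T\cup\{n\}}$, with
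$R\subsetneq T$, pulls back to $\sum_{S\cap T=R}D^S$ under the forgetful map.
\end{enumerate}

\begin{Lem}\label{lem:relations}
For $T\subsetneq I$ with $|T|\ge2$,
\begin{align}
c_1(\LL_T)&=-D^T-\psi_T, \label{eq:rel1}\\
D^T\sum_{S\supsetneq T}\delta_SD^S&=\delta_TD^T\psi_T. \label{eq:rel2}
\end{align}
\end{Lem}

\begin{proof}
Choose distinct $i,j\in T$. By (ii) on $\Mbar_{0,T\cup\{n\}}$ and (iii),
$c_1(\LL_T)$ is the sum of the $D^S$ with $i,j\in S$ and $S\not\supseteq T$. By
(ii) on $\Mbar_{0,n}$, this sum equals $-\sum_{S\supseteq T}D^S$, which proves
\eqref{eq:rel1}.

The difference of the two sides of \eqref{eq:rel2} is
\[
\sum_{k\in I\setminus T}\delta_k\,D^T\sum_{S\supseteq T\cup\{k\}}D^S .
\]
By (i), this is unchanged if we extend the inner sum to all $S$ containing $i$
and $k$. That sum vanishes by (ii).
\end{proof}

\end{document}
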